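\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EXA}[THM]{Example}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{REM}[THM]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title[Non-uniformly mixing dynamic environments]{Random walks in 2-valued dynamic random environments with non-uniform mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a random walk on $\Z^d$ whose steps follow one of two laws, according to the state of a stationary random field that changes in time. The field has polynomially decaying correlations, with no uniformity over its past. We prove a law of large numbers for every positive decay exponent, and an annealed invariance principle for every exponent larger than $1$. The threshold $1$ is sharp. The results hold in all dimensions, require no ellipticity, and cover general nearest-neighbour walks when $d=1$. They apply to the contact process throughout its supercritical phase.
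\end{abstract}

\section{Introduction}

This paper concerns the fluctuations of a random walk in a dynamic random environment that mixes on average, but not uniformly. The following is a typical case.

\begin{EXA}\label{exa:contact}
Run the contact process on $\Z^2$ in its upper invariant measure, with infection rate $\lambda>\lambda_c$. At the times of an independent Poisson process, a walker inspects the site that it occupies. If that site is infected it tosses a coin to choose between $\uparrow$ and $\rightarrow$. If the site is healthy it tosses a coin to choose between $\downarrow$ and $\leftarrow$.
\end{EXA}

Bethuelsen and Heydenreich \cite{BH} proved that this walk has a deterministic velocity. To our knowledge, a central limit theorem for all $\lambda>\lambda_c$ was available only for walks on $\Z$ \cite{MV}. The difficulty is that the environment contains arbitrarily large healthy regions, which take arbitrarily long to disappear, and the walker might seek them out. Our results show that for every $\lambda>\lambda_c$:
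\begin{itemize}
\item[(i)] the centred walk has fluctuations of order at most $n^{1/2+o(1)}$ in every $L^p$,
\item[(ii)] after diffusive rescaling it converges to a Brownian motion,
\item[(iii)] the same is true in any dimension, for any two finitely supported step laws.
\end{itemize}
The only feature of the contact process that we use is the decay of its correlations. The general question, whether polynomial decay of correlations is enough for a central limit theorem, was left open by the work of Blondel, Hil\'ario and Teixeira \cite{BHT}, even for nearest-neighbour walks on $\Z$. We answer it for those walks and for 2-valued walks in every dimension, with the optimal exponent.

The starting point is a coupling of Holmes and Salisbury \cite[Theorem 4.1]{HS}, devised to prove monotonicity of the velocity in static 2-valued environments. Each of the two types of site is given its own stack of steps. Two walks that have read equally many steps from each stack are then at the same site, so their counts cannot cross. We use this order to compare walks with different starting points in a single environment.

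Section \ref{sec:model} gives the model and the results. In Section \ref{sec:coupling} we set up the coupling and deduce a decoupling inequality at the random position of the walker. Section \ref{sec:moments} contains the moment bounds and the law of large numbers, and Section \ref{sec:clt} the invariance principle. Examples are treated in Section \ref{sec:examples}.

\subsection{The model}\label{sec:model}

Let $d\ge1$, and let $\T$ be $\Z$ or $\R$. An \emph{environment} is a jointly measurable random field $\xi=(\xi_t(x))_{x\in\Z^d,t\in\T}$ with values in $[0,1]$, whose law is invariant under translations of $\Z^d\times\T$. Fix finitely supported probability measures $\gamma^0,\gamma^1$ on $\Z^d$, with means $u_0,u_1$ and covariance matrices $C_0,C_1$.

The walk jumps at the times $J_n=h_1+\dots+h_n$. If $\T=\Z$ then $h_n\equiv1$. If $\T=\R$ then the $h_n$ are i.i.d.\ mean one exponentials, independent of $\xi$. We set $X_0=o$. Given $\xi$, the jump times and the earlier steps, $X_n-X_{n-1}$ has law
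\begin{equation}\label{eq:step}
\xi_{J_n}(X_{n-1})\,\gamma^1+\big(1-\xi_{J_n}(X_{n-1})\big)\,\gamma^0 .
\end{equation}
Put $X(t)=X_n$ for $J_n\le t<J_{n+1}$, where $J_0=0$. We write $P$ for the annealed law, and $\|\cdot\|_p$ for the norm of $L^p(P)$.

When $\xi$ takes values in $\{0,1\}$ this is the general 2-valued model. When $d=1$, $\gamma^1=\delta_1$ and $\gamma^0=\delta_{-1}$ it is the general walk with steps $\pm1$. See Remark \ref{rem:rates} for nearest-neighbour walks with arbitrary bounded rates.

\begin{DEF}
For $1\le r\le L$, let $\alpha(L,r)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over events $A$ and $B$ that are determined by the values of $\xi$ on deterministic sets of at most $L^2$ points, contained in $[-L,L]^d\times[-L,0]$ and in $[-L,L]^d\times[r,L]$ respectively. The environment satisfies $(M_a)$ if there are constants $C,q\ge0$ such that
\begin{equation}\label{eq:mix}
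\boxed{\alpha(L,r)\le C\,(L/r)^q\,r^{-a}\qquad\text{for all }1\le r\le L.}
\end{equation}
\end{DEF}

The exponent $q$ is arbitrary and plays no role in the conclusions. No Markov property, monotonicity or spatial mixing is assumed.

\begin{THM}\label{thm:lln}
Assume $(M_a)$ for some $a>0$. There is a constant $\pi\in[0,1]$ such that $X(t)/t\to v=\pi u_1+(1-\pi)u_0$, $P$-almost surely. For each $p>2$ and $\eta>0$ there is a $C$ such that
\[
\Big\|\max_{k\le n}|X_k-kv|\Big\|_p\le Cn^{\max(1/2,\,1-a/p)+\eta}\qquad\text{for all }n\ge1.
\]
\end{THM}

Our main result is the following.

\begin{THM}\label{thm:clt}
Assume $(M_a)$ for some $a>1$. Under $P$, the processes $n^{-1/2}(X(nt)-ntv)_{t\ge0}$ converge weakly in the Skorokhod topology to a centred Brownian motion with a deterministic covariance matrix $\Sigma$. If $e\cdot u_0=e\cdot u_1$ then
\begin{equation}\label{eq:Sigma}
e\cdot\Sigma e=\pi\,e\cdot C_1e+(1-\pi)\,e\cdot C_0e+\one_{\{\T=\R\}}(e\cdot v)^2 .
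\end{equation}
\end{THM}

If $\xi$ does not depend on $x$, the walk is a sum of a stationary sequence, and $a>1$ is the threshold in Ibragimov's central limit theorem \cite{Ib}. So allowing the walker to choose where it samples the environment costs nothing in the exponent. The threshold cannot be lowered. This goes back to Davydov \cite{Dav}, and we give a short example for completeness.

\begin{THM}\label{thm:sharp}
For each $d$ there is a $\{0,1\}$-valued environment satisfying $(M_1)$, and a walk in it, for which $n^{-1/2}(X_n-nv)$ is not tight.
\end{THM}

Now consider a translation invariant, finite range, attractive spin system on $\{0,1\}^{\Z^d}$. Let $\sigma_t$ be the stationary process in the upper invariant measure, let $\bar\sigma_t$ be the process started from all ones, and set $\phi(t)=E\bar\sigma_t(o)-E\sigma_t(o)$.

\begin{COR}\label{cor:spin}
Let $\xi_t(x)=f(\sigma_t(x+\cdot))$, where $f$ is a local function with values in $[0,1]$. If $\phi(t)=O(t^{-b})$ for some $b>3$, then the invariance principle holds. In particular it holds for
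\begin{itemize}
\item[(a)] the contact process on $\Z^d$, for all $d\ge1$ and $\lambda>\lambda_c(d)$,
\item[(b)] the heat-bath dynamics of the Ising model on $\Z^2$ in the plus phase, for all $\beta>\beta_c$.
\end{itemize}
\end{COR}

When the environment mixes uniformly over its past, limit theorems were proved by Avena, den Hollander and Redig \cite{AHR} and by Redig and V\"ollering \cite{RV}. Without uniformity, the closest general result is that of \cite{BHT}: a law of large numbers and a concentration bound for nearest-neighbour walks on $\Z$, when covariances of events in boxes of size $5r$ at time distance $r$ are $O(r^{-a})$ with $a>8$. Allasia \cite{All} treats walks on $\Z$ with finite range steps. Condition $(M_a)$ is not formally comparable to the hypothesis of \cite{BHT}. It allows a much smaller exponent, but asks for polynomial control in the ratio $L/r$.

Central limit theorems without uniform mixing have relied on further structure. Examples are a spectral gap together with weak interaction \cite{ABF}, a random Markov property \cite{ABBT}, and regeneration structures built for a particular environment, as for the contact process on $\Z$ \cite{HdS,MV} or the exclusion process on $\Z$ \cite{HKT}. The coupling of \cite{HS} was first used for dynamic environments in \cite{BH}, where it is combined with attractiveness and subadditivity to give a law of large numbers. Recent work on static 2-valued environments appears in \cite{HS26}.

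Two things are not proved here. By \eqref{eq:Sigma}, $\Sigma$ has rank at least $d-1$ when $C_0$ and $C_1$ are invertible, but we do not show that it has full rank. Also, for $d\ge2$ we say nothing about step laws outside the family \eqref{eq:step}. The order on which we rely is special to two stacks, as the 3-valued examples of \cite{HS} indicate.

\section{Decoupling obtained from the order of paths}\label{sec:coupling}

Constants $C<\infty$ and $c>0$ may change from line to line. They may depend on the model and on fixed exponents, but not on $n,r,s,t$.

\subsection{Two stacks}

Let $(Y^1_k)_{k\ge1}$ and $(Y^0_k)_{k\ge1}$ be i.i.d.\ with laws $\gamma^1$ and $\gamma^0$, and let $(U_{i,j})_{i,j\ge0}$ be i.i.d.\ uniform on $[0,1]$. These families, the $h_k$ and $\xi$ are all independent. Write $\zeta=(Y^1,Y^0,U,h)$. For $i,j\ge0$ define
\begin{equation}\label{eq:arrow}
S(i,j)=\sum_{k\le i}Y^1_k+\sum_{k\le j}Y^0_k,\qquad
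\omega(i,j)=\one\big\{U_{i,j}<\xi_{J_{i+j+1}}(S(i,j))\big\}.
\end{equation}
Regard $\omega(i,j)$ as an arrow from $(i,j)$, pointing to $(i+1,j)$ if $\omega(i,j)=1$ and to $(i,j+1)$ otherwise. We call $i+j$ the \emph{level} of $(i,j)$. For $0\le x\le s$, let $H_{s,u}(x)$ be the first coordinate of the point reached from $(x,s-x)$ by following $u$ arrows. Set
\[
I_{s,u}(x)=H_{s,u}(x)-x,\qquad N_n=H_{0,n}(0),\qquad X_n=S(N_n,n-N_n).
\]
Each step of $X$ uses a new uniform variable and an unread entry of one stack, so $X$ has the law \eqref{eq:step}. Let $\F_s=\sigma((N_k,X_k,J_k):k\le s)$. Then
\begin{equation}\label{eq:M}
M_n=X_n-N_nu_1-(n-N_n)u_0
\end{equation}
is an $\F_n$-martingale with bounded increments, and $J_n-n$ is an $\F_n$-martingale orthogonal to it. The work lies in understanding $N_n$.

For $z=(x,s-x)$, let $\zeta^-_z$ consist of $(Y^1_k)_{k\le x}$, $(Y^0_k)_{k\le s-x}$, $(h_k)_{k\le s}$ and the $U_{i,j}$ at levels below $s$. Let
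\[
\zeta^+_z=\big((Y^1_{x+k})_k,\ (Y^0_{s-x+k})_k,\ (U_{z+(i,j)})_{i,j},\ (h_{s+k})_k\big).
\]
Then $\zeta_z^+$ is independent of $\zeta_z^-$ and has the law of $\zeta$.

\begin{LEM}\label{lem:order}
Let $z=(x,s-x)$.
\begin{itemize}
\item[(i)] $H_{s,u}(\cdot)$ is non-decreasing.
\item[(ii)] If $\Phi$ is $\F_s$-measurable, then $\Phi\one_{\{N_s=x\}}$ is a function of $\xi$ and $\zeta^-_z$.
\item[(iii)] The arrows $\omega(z+\cdot)$ are those built by \eqref{eq:arrow} from $\zeta_z^+$ and the translate of $\xi$ by $(S(z),J_s)$. In particular $(I_{s,u}(x))_{u\ge0}$ has the law of $(N_u)_{u\ge0}$.
\end{itemize}
\end{LEM}

\begin{proof}
Part (i) is the argument of \cite{HS}. The difference between the first coordinates of two paths changes by at most $1$ per step, and once it vanishes the paths coincide. For (ii), a path from $(0,0)$ to $z$ uses only arrows at points $(i,j)\le z$ of level below $s$. Part (iii) follows from \eqref{eq:arrow} and the stationarity of $\xi$, since $(S(z),J_s)$ is independent of $(\xi,\zeta_z^+)$.
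\end{proof}

\subsection{Decoupling at the position of the walker}

An \emph{$(r,t)$-observable} is a measurable function $G$ of $\zeta$ and of the arrows at levels $r,\dots,r+t-1$. Given $s$ and $0\le x\le s$, write $G_x$ for the same function of $\zeta^+_z$ and $\omega(z+\cdot)$, where $z=(x,s-x)$. Define
\[
\TV(G)=\max_{x\le s}|G_x|+\sum_{x<s}|G_{x+1}-G_x| .
\]
We want to compare $G_{N_s}$ with $G$. Summing over the values of $N_s$ would lose a factor of $s$. The next lemma loses only a logarithm, provided that $\TV(G)$ is under control, and that control is what Lemma \ref{lem:order}(i) supplies. The proof uses a dyadic decomposition of Rademacher--Menshov type.

Assume $(M_a)$ from now on. Put $q'=q+a+1$ and, for fixed $\delta\in(0,1)$, put
\[
\eps_n=n^{-a+q'\delta}.
\]

\begin{LEM}\label{lem:decouple}
Let $r\ge n^{1-\delta}$ and $s+r+t\le2n$. Let $G$ be an $(r,t)$-observable with $\TV(G)\le V$, where $V$ is a function of $\zeta$. Then
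\begin{equation}\label{eq:dec1}
\big\|E[G_{N_s}\mid\F_s]-EG\big\|_1\le C\eps_n\|V\|_2 .
\end{equation}
If $V$ is constant then for each $p\ge1$,
\begin{equation}\label{eq:decp}
\big\|E[G_{N_s}\mid\F_s]-EG\big\|_p\le CV\eps_n^{1/p}.
\end{equation}
\end{LEM}

\begin{proof}
We may assume that $n$ is large. Let $\Phi$ be $\F_s$-measurable with $|\Phi|\le1$, and write $\Phi_x=\Phi\one_{\{N_s=x\}}$. By Lemma \ref{lem:order}(ii), $E[\Phi_x\mid\zeta]$ is a function of $\zeta_z^-$. By Lemma \ref{lem:order}(iii) and stationarity, $E[G_x\mid\zeta]$ is a function of $\zeta_z^+$ with mean $EG$. These two variables are therefore independent, and
\begin{equation}\label{eq:covsum}
E[\Phi G_{N_s}]-E\Phi\,EG=E\sum_{x=0}^s\Cov(\Phi_x,G_x\mid\zeta).
\end{equation}
The sum on the right is at most $2V$ in absolute value.

Let $\mathcal E=\{J_{s+r}-J_s\ge r/2,\ J_{2n}\le4n\}$, so that $P(\mathcal E^c)\le Ce^{-cr}$. Fix $\zeta\in\mathcal E$. The $\Phi_x$ are all determined by the arrows at levels below $s$. The $G_x$ are all determined by the arrows at levels $s+r,\dots,2n-1$. Each of these two families of arrows inspects $\xi$ at no more than $4n^2$ fixed points, within distance $Cn$ of the origin. The first does so at times $\le J_s$, and the second at times $\ge J_s+r/2$. By stationarity, the strong mixing coefficient between the two families is at most $\alpha=\alpha(Cn,r/2)$. So if $f$ is a bounded function of the first family and $g$ of the second, Ibragimov's inequality \cite{Ib} gives
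\begin{equation}\label{eq:ibr}
|\Cov(f,g\mid\zeta)|\le4\alpha\sup|f|\sup|g| .
\end{equation}

Write $[x]_l=2^l\lfloor x/2^l\rfloor$. Then $G_x=G_0+\sum_l(G_{[x]_l}-G_{[x]_{l+1}})$, where the sum is over $0\le l<\lceil\log_2(s+1)\rceil$. The term $G_0$ contributes at most $4\alpha V$ to the sum in \eqref{eq:covsum}. The $l$th term contributes
\[
\sum_b\Cov\big(\Phi\one_{\{[N_s]_l=b\}},\,g_b\mid\zeta\big),\qquad g_b=G_b-G_{[b]_{l+1}},
\]
where $b$ runs over the multiples of $2^l$ in $[0,s]$. The intervals from $[b]_{l+1}$ to $b$ do not overlap, so $\sum_b|g_b|\le V$. The last display is the average, over independent uniform signs $\theta_b$, of
\[
\Cov\Big(\Phi\sum_b\theta_b\one_{\{[N_s]_l=b\}},\ \sum_b\theta_bg_b\ \Big|\ \zeta\Big).
\]
By \eqref{eq:ibr} it is at most $4\alpha V$ in absolute value.

Hence \eqref{eq:covsum} is bounded by $C\|V\|_2(\alpha\log n+e^{-cr})$. By \eqref{eq:mix}, $\alpha\le Cn^{-a+(q+a)\delta}$. Taking the supremum over $\Phi$ gives \eqref{eq:dec1}. If $V$ is constant, the variable inside the norm is bounded by $2V$, and \eqref{eq:decp} follows.
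\end{proof}

\section{Moment bounds and the law of large numbers}\label{sec:moments}

Fix $p>2$. For $\kappa\in[\frac12,1]$, say that $\mathcal P(\kappa)$ holds if there are constants $\pi\in[0,1]$ and $C$ such that
\[
Z_n=\max_{u\le n}|N_u-\pi u|\quad\text{satisfies}\quad\|Z_n\|_p\le Cn^\kappa\quad\text{for all }n\ge1 .
\]
Clearly $\mathcal P(1)$ holds, and we will lower the exponent step by step. Call $\delta\in(0,1)$ \emph{admissible for $\kappa$} if $1-a/p+q'\delta\le(1-\delta)\kappa$. Such a $\delta$ exists whenever $\kappa>1-a/p$, and it is then admissible for all larger $\kappa$. For admissible $\delta$,
\begin{equation}\label{eq:adm}
n\eps_n^{1/p}\le r^\kappa\qquad\text{whenever }r\ge n^{1-\delta}.
\end{equation}

Trapping a path between paths with prescribed starting points is a device used in \cite{BHT,HKT}. Comparison with a walk in a periodically refreshed environment appears in \cite{CKR}. Here the gap in time that $(M_a)$ requires is nearly as long as the whole walk, and this raises two problems:
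\begin{itemize}
\item We must bound the displacement during the gap, without using any shorter gap. Lemma \ref{lem:late} does so by a contraction argument.
\item That displacement may be correlated with the environment after the gap. Lemma \ref{lem:proxy} limits its effect, using the fact that the mean distance between two ordered paths is conserved.
\end{itemize}
In both lemmas we assume that $\mathcal P(\kappa)$ holds with constant $\pi$, that $\delta$ is admissible for $\kappa$, and that $n\ge2$.

\begin{LEM}\label{lem:late}
If $n^{1-\delta}\le t\le n$ and $s\le n$, then
\[
\Big\|\max_{u\le t}|N_{s+u}-N_s-\pi u|\Big\|_p\le Ct^\kappa\log n .
\]
\end{LEM}

\begin{proof}
Call the maximum $D(s)$. If $s<t$ then $\|D(s)\|_p\le2\|Z_{2t}\|_p\le Ct^\kappa$. So let $s\ge t$, and for $x\in\{0,\dots,t\}$ put
\[
Q(x)=\max_{u\le t}|I_{s,u}(N_{s-t}+x)-\pi u| .
\]
Then $D(s)=Q(x^*)$, where $x^*=N_s-N_{s-t}$ satisfies $|x^*-\pi t|\le D(s-t)$. By Lemma \ref{lem:order}(i),
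\[
Q(x)\le\max\big(Q(x_-),Q(x_+)\big)+x_+-x_-\qquad\text{if }x_-\le x\le x_+ .
\]
Let $\mathcal G$ consist of $0$, $t$ and those integers $\lfloor\pi t\pm(3/2)^j\rfloor$, $j\ge0$, that lie in $[0,t]$. It has at most $C\log n$ elements. Each $x\in\{0,\dots,t\}$ lies between points $x_\pm\in\mathcal G$ with $x_+-x_-\le\frac12|x-\pi t|+2$. Therefore
\begin{equation}\label{eq:contract}
D(s)\le\tfrac12D(s-t)+2+\max_{g\in\mathcal G}Q(g).
\end{equation}

We claim that $\|Q(g)\|_p\le Ct^\kappa$ for each fixed $g$. Let $\psi$ be a 1-Lipschitz function with $\one_{[2,\infty)}\le\psi\le\one_{(1,\infty)}$. For an integer $1\le m\le n$, consider the $(t,t)$-observable
\[
G=\max_{u\in m\Z\cap[0,t]}\psi\big(|I_{t,u}(g)-\pi u|/m\big),
\]
shifted to level $s-t$. For each $u$, the map $x\mapsto I_{s,u}(x+g)$ is a difference of two monotone functions with values in $[0,2n]$. At most $t/m+1$ values of $u$ occur, so $\TV(G)\le C(n/m)^2$.

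By Lemma \ref{lem:order}(iii), $EG\le P(Z_t>m)$. Since $I_{s,u}-\pi u$ is 1-Lipschitz in $u$, the event $\{Q(g)\ge3m\}$ implies that $G_{N_{s-t}}=1$. So Lemma \ref{lem:decouple} gives
\[
P(Q(g)\ge3m)\le P(Z_t>m)+C(n/m)^2\eps_n .
\]
Multiply by $m^{p-1}$ and sum over $m\le n$. As $p>2$ and $Q(g)\le n$, we get
\[
E[Q(g)^p]\le C\big(1+E[Z_t^p]+n^p\eps_n\big).
\]
The claim follows from $\mathcal P(\kappa)$ and \eqref{eq:adm}.

Now \eqref{eq:contract} yields $\|D(s)\|_p\le\frac12\|D(s-t)\|_p+Ct^\kappa\log n$. Iterating proves the lemma.
\end{proof}

Next let $n^{1-\delta}\le r\le t$ and $s+r+t\le n$. Put
\begin{equation}\label{eq:proxy}
\begin{aligned}
x^*&=N_{s+r}-N_s,&\qquad I&=I_{s+r,t}(N_s+x^*)=N_{s+r+t}-N_{s+r},\\
x_0&=\lfloor\pi r\rfloor,&\qquad\tilde I&=I_{s+r,t}(N_s+x_0).
\end{aligned}
\end{equation}
Thus $I$ is an increment of the true path. The variable $\tilde I$ is the corresponding increment of a \emph{proxy} path, whose starting point was predicted $r$ steps earlier.

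\begin{LEM}\label{lem:proxy}
With this notation,
\[
\big\|E[\,|I-\tilde I|\mid\F_s]\big\|_p+\big\|E[I\mid\F_s]-EN_t\big\|_p\le Ct^\kappa(r/t)^{1/6}\log n .
\]
\end{LEM}

\begin{proof}
For $j\ge0$ with $2^j\le2r$, let $x_j^+=\min(r,x_0+2^j)$ and $x_j^-=\max(0,x_0-2^j)$. For a constant $\Lambda\ge4$, define the $(r,t)$-observables
\[
G^j=H_{r,t}(x_j^+)-H_{r,t}(x_j^-)\ge0,\qquad R=\sum_j\big(G^j-\Lambda2^j\big)_+ .
\]
Take the least $j$ with $2^j\ge|x^*-x_0|$, so that $2^j\le2|x^*-x_0|+1$. The true path and the proxy both start between $N_s+x_j^-$ and $N_s+x_j^+$. By Lemma \ref{lem:order}(i), their endpoints differ by at most $G^j_{N_s}\le\Lambda2^j+R_{N_s}$. Hence
\begin{equation}\label{eq:envelope}
|I-\tilde I|\le3\Lambda\big(|x^*-x_0|+1\big)+R_{N_s}.
\end{equation}

By Lemma \ref{lem:order}(iii), $G^j-(x_j^+-x_j^-)$ is the difference of two variables, each distributed as $N_t-\pi t$. So $EG^j=x_j^+-x_j^-\le2^{j+1}$, and $\|G^j-EG^j\|_2\le Ct^\kappa$. Using $(y-w)_+\le y^2/w$ for $w>0$, we obtain
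\[
E\big(G^j-\Lambda2^j\big)_+\le\min\Big(2^{j+1},\frac{Ct^{2\kappa}}{\Lambda2^j}\Big).
\]
Summing over $j$ gives $ER\le Ct^\kappa\Lambda^{-1/2}$.

Each map $x\mapsto G^j_x$ is a difference of two monotone functions with values in $[0,n]$, so $\TV(R)\le Cn\log n$. By \eqref{eq:decp} and \eqref{eq:adm},
\[
\big\|E[R_{N_s}\mid\F_s]\big\|_p\le Ct^\kappa\Lambda^{-1/2}+Cr^\kappa\log n .
\]
Lemma \ref{lem:late} gives $\|x^*-x_0\|_p\le Cr^\kappa\log n$. Choose $\Lambda=4(t/r)^{2\kappa/3}$ in \eqref{eq:envelope}. Then the first term in the lemma is at most $Ct^\kappa(r/t)^{\kappa/3}\log n$, which suffices because $\kappa\ge\frac12$.

Finally, the observable $I_{r,t}(x_0)$ has mean $EN_t$ and $\TV\le Cn$. So $\|E[\tilde I\mid\F_s]-EN_t\|_p\le Cr^\kappa$ by \eqref{eq:decp} and \eqref{eq:adm}. Together with the bound on the first term, this controls the second.
\end{proof}

We use Bernstein's scheme of long and short blocks. For large $n$, choose integers
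\begin{equation}\label{eq:blocks}
r=\lceil n^{1-\delta}\rceil,\qquad t\in[n^{1-\delta/10},n^{1-\delta/20}],\qquad\ell=r+t,\qquad K=\lfloor n/\ell\rfloor,
\end{equation}
and put $s_k=k\ell$. Then
\begin{equation}\label{eq:sizes}
\tfrac13n^{\delta/20}\le K\le n^{\delta/10},\qquad(r/t)^{1/6}\le2n^{-3\delta/20}.
\end{equation}

\begin{LEM}\label{lem:boot}
$\mathcal P(\kappa)$ holds for every $\kappa\in(\kappa_0,1]$, where $\kappa_0=\max(\frac12,1-a/p)$.
\end{LEM}

\begin{proof}
Let $\kappa_*$ be the infimum of those $\kappa$ for which $\mathcal P(\kappa)$ holds, and suppose that $\kappa_*>\kappa_0$. Fix $\delta$ admissible for $\kappa_*$. Let $\kappa\in[\kappa_*,1]$ be such that $\mathcal P(\kappa)$ holds, with constant $\pi$. Write $\pi_u=EN_u/u$, so that $|\pi_t-\pi|\le Ct^{\kappa-1}$.

For $k<K$ let $I_k=N_{s_{k+1}}-N_{s_k+r}$. Then $N_{s_{k+1}}-N_{s_k}-\ell\pi_t$ equals
\[
\big(N_{s_k+r}-N_{s_k}-r\pi_t\big)+\big(E[I_k\mid\F_{s_k}]-EN_t\big)+\big(I_k-E[I_k\mid\F_{s_k}]\big).
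\]
By Lemmas \ref{lem:late} and \ref{lem:proxy}, each of the first two terms has $L^p$ norm at most $Ct^\kappa(r/t)^{1/6}\log n$. By \eqref{eq:sizes}, the sum of these norms over $k$ is at most $Ct^\kappa\log n$.

The third terms are martingale differences, with $L^p$ norms at most $Ct^\kappa\log n$ by Lemma \ref{lem:late}. The inequalities of Doob and Burkholder bound the maximum of their partial sums in $L^p$ by $CK^{1/2}t^\kappa\log n$. By Lemma \ref{lem:late} again, the largest fluctuation of $N_u-u\pi_t$ inside any of the $K+1$ blocks has $L^p$ norm at most $CK^{1/p}t^\kappa\log n$. Since $t\le n/K$,
\begin{equation}\label{eq:improved}
\Big\|\max_{u\le n}|N_u-u\pi_t|\Big\|_p\le Cn^\kappa K^{1/2-\kappa}\log n\le Cn^{\kappa'},
\qquad\kappa'=\kappa-\tfrac{\delta}{40}\big(\kappa_*-\tfrac12\big).
\end{equation}

Taking expectations in \eqref{eq:improved} shows that $|\pi_n-\pi_t|\le Cn^{\kappa'-1}$, and that $|\pi_u-\pi_n|\le Cn^{\kappa'-1}$ for $n/2\le u\le n$. As $\kappa'<1$, summation over dyadic scales shows that $\pi_n$ converges to some $\pi'\in[0,1]$, with $|\pi_n-\pi'|\le Cn^{\kappa'-1}$. So \eqref{eq:improved} holds with $\pi'$ in place of $\pi_t$, and this is $\mathcal P(\kappa')$. The gain $\kappa-\kappa'$ does not depend on $\kappa$. Taking $\kappa$ close to $\kappa_*$ contradicts the definition of $\kappa_*$.
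\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
If $\kappa<1$, the constant in $\mathcal P(\kappa)$ must be $\pi=\lim EN_n/n$, so it depends on neither $\kappa$ nor $p$. By \eqref{eq:M},
\begin{equation}\label{eq:XN}
X_n-nv=M_n+(N_n-\pi n)(u_1-u_0).
\end{equation}
The moment bound follows from Lemma \ref{lem:boot} and Burkholder's inequality for $M$. Its exponent is below $1$ when $\eta$ is small, so the Borel--Cantelli lemma along $n=2^k$ gives $X_n/n\to v$ almost surely. Since $J_n/n\to1$, also $X(t)/t\to v$.
\end{proof}

\section{The invariance principle}\label{sec:clt}

Let $a>1$. Fix $p\in(2,2a)$ and a $\delta$ that is admissible for $\frac12$. Admissibility implies that $a\ge1+2q'\delta+\delta$, and so
\begin{equation}\label{eq:second}
n^2\eps_n\le n^{1-\delta}.
\end{equation}
Write $f\lesssim g$ if for every $\eta>0$ there is a $C$ with $f\le Cn^\eta g$. By Lemma \ref{lem:boot}, Lemmas \ref{lem:late} and \ref{lem:proxy} hold for every $\kappa>\frac12$. We may therefore use them with $\kappa=\frac12$ and with $\lesssim$ in place of $\le$.

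We first need a better estimate for the mean.

\begin{LEM}\label{lem:mean}
For each $\eta>0$ there is a $C$ with $|EN_t-\pi t|\le Ct^{1/2-\delta/6+\eta}$ for all $t\ge1$.
\end{LEM}

\begin{proof}
Let $m(t)=EN_t-\pi t$, and let $t$ be large. Apply Lemmas \ref{lem:late} and \ref{lem:proxy} with $n=3t$, $s=t$ and $r=\lceil n^{1-\delta}\rceil\le t$. For $t'=2t+r\le3t$, they give
\[
|m(t')-2m(t)|\le Ct^{1/2-\delta/6+\eta}.
\]
Iterate the map $t\mapsto t'$ to get a sequence $t_j\le3^jt$. Then
\[
|m(t)|\le2^{-j}|m(t_j)|+C\sum_{i<j}2^{-i}(3^it)^{1/2-\delta/6+\eta}.
\]
We may assume that $\eta<\delta/6$. Since $\sqrt3<2$, the series converges, and the first term tends to $0$ by Lemma \ref{lem:boot}.
\end{proof}

Define
\[
W_n=(N_n-\pi n,\ M_n,\ J_n-n)\in\R^{d+2},\qquad\Gamma_n=E[W_nW_n^{\mathsf T}].
\]
In the scheme \eqref{eq:blocks}, let $B_k=W_{s_{k+1}}-W_{s_k+r}$ for $k<K$. Lemma \ref{lem:late}, together with Burkholder's inequality for the last $d+1$ coordinates, shows that
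\begin{equation}\label{eq:Wlate}
\Big\|\max_{u\le w}|W_{s+u}-W_s|\Big\|_p\lesssim\sqrt w\qquad\text{for }s\le n,\quad r\le w\le n .
\end{equation}

\begin{LEM}\label{lem:cond}
There is a $c>0$ such that, uniformly in $k<K$ and in the choice of $t$,
\begin{itemize}
\item[(i)] $\|E[B_k\mid\F_{s_k}]\|_p\lesssim\sqrt t\,n^{-3\delta/20}$,
\item[(ii)] $\|E[B_kB_k^{\mathsf T}\mid\F_{s_k}]-\Gamma_t\|_1\lesssim t\,n^{-c}$.
\end{itemize}
\end{LEM}

\begin{proof}
Only the first coordinate contributes to (i). The bound follows from Lemmas \ref{lem:proxy} and \ref{lem:mean}, using \eqref{eq:sizes} and $t^{-\delta/6}\le n^{-3\delta/20}$.

For (ii), use the notation \eqref{eq:proxy} with $s=s_k$. Put $\bar S(i,j)=S(i,j)-iu_1-ju_0$. The steps are bounded, so $\bar S$ is Lipschitz with a deterministic constant. If the proxy path runs from $z$ to $z'$, define
\[
\tilde B=\big(\tilde I-\pi t,\ \bar S(z')-\bar S(z),\ J_{s+r+t}-J_{s+r}-t\big).
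\]
The same formula applied to the true path gives $B_k$. Therefore
\begin{equation}\label{eq:BB}
|B_k-\tilde B|\le C\big(|x^*-x_0|+|I-\tilde I|\big).
\end{equation}
By Lemmas \ref{lem:late} and \ref{lem:proxy}, $\|B_k-\tilde B\|_1\lesssim\sqrt t\,n^{-3\delta/20}$.

Next apply Lemma \ref{lem:decouple} to the observable $|I_{r,t}(x_0)-\pi t|^p$, for which $\TV\le Cn^p$. With \eqref{eq:adm}, this shows that $\|\tilde I-\pi t\|_p\lesssim\sqrt t$. So \eqref{eq:Wlate} and \eqref{eq:BB} give $\|B_k-\tilde B\|_p\lesssim\sqrt t$. Interpolating between $L^1$ and $L^p$ gives $\|B_k-\tilde B\|_2\lesssim\sqrt t\,n^{-c}$, and hence
\[
\big\|B_kB_k^{\mathsf T}-\tilde B\tilde B^{\mathsf T}\big\|_1\lesssim t\,n^{-c}.
\]

Finally, $\tilde B=G_{N_s}$ for a vector $G$ of $(r,t)$-observables, and $G$ has the law of $W_t$ by Lemma \ref{lem:order}(iii). As the base point $(x,s-x)$ moves along level $s$, the points $z$ and $z'$ move monotonically along their own levels. So each coordinate of $G$ has $\TV\le C(n+J_n)$, and each entry of $GG^{\mathsf T}$ has $\TV\le C(n+J_n)^2$. By \eqref{eq:dec1} and \eqref{eq:second},
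\[
\big\|E[\tilde B\tilde B^{\mathsf T}\mid\F_s]-\Gamma_t\big\|_1\le Cn^2\eps_n\le Ct\,n^{-9\delta/10}.
\]
The last two displays prove (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let $\Delta_k=B_k-E[B_k\mid\F_{s_k}]$. These are martingale differences, with $\|\Delta_k\|_p\lesssim\sqrt t$. The process $W_u$ differs from their partial sums by the short blocks, the conditional means and one incomplete block. By \eqref{eq:Wlate}, Lemma \ref{lem:cond}(i) and \eqref{eq:sizes},
\begin{equation}\label{eq:mart}
\Big\|\max_{u\le n}\Big|W_u-\sum_{k<\lfloor u/\ell\rfloor}\Delta_k\Big|\Big\|_p
\lesssim K\sqrt r+K\sqrt t\,n^{-3\delta/20}+K^{1/p}\sqrt t\le Cn^{1/2-c}.
\end{equation}
By Lemma \ref{lem:cond},
\begin{equation}\label{eq:bracket}
\big\|E[\Delta_k\Delta_k^{\mathsf T}\mid\F_{s_k}]-\Gamma_t\big\|_1\le Ct\,n^{-c}.
\end{equation}

We now show that $\Gamma_n/n$ converges. Equations \eqref{eq:mart} and \eqref{eq:bracket} give $\Gamma_n=K\Gamma_t+O(n^{1-c})$. Also $Kt=n(1+O(n^{-c}))$ and $|\Gamma_t|\lesssim t$. Hence
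\[
|\Gamma_n/n-\Gamma_t/t|\le Cn^{-c}
\]
for every $t$ allowed by \eqref{eq:blocks}. If $n$ is large and $n\le n'\le2n$, then some $t$ is allowed for both $n$ and $n'$. So $|\Gamma_n/n-\Gamma_{n'}/n'|\le Cn^{-c}$, and summation over dyadic scales shows that $\Gamma_n/n$ has a limit $\Gamma$.

It now follows from \eqref{eq:bracket} that for each $y\in[0,1]$,
\[
\frac1n\sum_{k<\lfloor yn/\ell\rfloor}E[\Delta_k\Delta_k^{\mathsf T}\mid\F_{s_k}]\to y\Gamma\qquad\text{in }L^1 .
\]
Moreover $n^{-p/2}\sum_kE|\Delta_k|^p\lesssim K^{1-p/2}$, so this sum tends to $0$. These are the covariance and Lyapunov conditions of the functional central limit theorem for martingale difference arrays \cite{Hel}. The rescaled partial sums of the $\Delta_k$ therefore converge on $[0,1]$ to a Brownian motion with covariance $\Gamma$. By \eqref{eq:mart} so does $n^{-1/2}W_{\lfloor n\cdot\rfloor}$. By scaling, the convergence holds on every compact interval.

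Let $\nu=\nu(y)$ be the number of jumps up to time $y$. By \eqref{eq:XN},
\[
X(y)-yv=M_\nu+(N_\nu-\pi\nu)(u_1-u_0)-(J_\nu-\nu)v-(y-J_\nu)v .
\]
The first three terms are a fixed linear function of $W_\nu$. The last is negligible, since $\max_{k\le n}h_k=O(\log n)$ almost surely. As $\nu(ny)/n\to y$ locally uniformly, a random time change gives the invariance principle.

If $e\cdot u_0=e\cdot u_1$, the term involving $N$ has no component along $e$. The martingales $M_n$ and $J_n-n$ are orthogonal, and $E[M_nM_n^{\mathsf T}]=(EN_n)C_1+(n-EN_n)C_0$. This gives \eqref{eq:Sigma}.
\end{proof}

\begin{REM}\label{rem:rates}
When $d=1$ and $\T=\R$, the law of large numbers and the invariance principle also hold for a nearest-neighbour walk with arbitrary bounded rates $\rho^\pm_t(x)$, provided that the field $(\rho^+,\rho^-)$ is stationary and satisfies $(M_a)$ with $a>0$ or $a>1$ respectively. Scale time so that $\rho^\pm\le\frac12$, and take $\gamma^1=\delta_1$ and $\gamma^0=\delta_0$. Attach to each $h_n$ an independent uniform mark $y_n\in\{0,-1\}$, and add $y_1+\dots+y_{i+j}$ to $S(i,j)$. In \eqref{eq:arrow}, replace $\xi$ by $2\rho^+$ if $y_{i+j+1}=0$, and by $1-2\rho^-$ otherwise. The resulting walk has the required rates. The marks are indexed by level, like the $h_n$, so Sections \ref{sec:coupling} and \ref{sec:moments} are unaffected, apart from a shift of $-\frac12$ in $v$. The centred sum of the marks is added to $M$, and it takes the same value along the true path and the proxy.
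\end{REM}

\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cor:spin}]
Start $\bar\sigma$ at time $0$ from all ones, and run it with the same graphical construction as $\sigma$. Then $\bar\sigma_t\ge\sigma_t$, and $\bar\sigma$ is independent of $(\sigma_t)_{t\le0}$. Also $P(\bar\sigma_t(x)\ne\sigma_t(x))=\phi(t)$, which is non-increasing in $t$.

Let $A$ and $B$ be as in the definition of $\alpha(L,r)$, and let $\bar B$ be the event $B$ computed from $\bar\sigma$. Then $\bar B$ is independent of $A$, and $P(B\,\triangle\,\bar B)\le CL^2\phi(r)$. So
\[
\alpha(L,r)\le CL^2\phi(r)\le C(L/r)^2r^{-(b-2)},
\]
and Theorem \ref{thm:clt} applies with $a=b-2>1$.

For (a), self-duality gives $\phi(t)=P(t<\tau<\infty)$, where $\tau$ is the extinction time of the process started from one infected site. For every $\lambda>\lambda_c(d)$ this is at most $Ce^{-ct}$, by \cite{BG} and \cite[Part I, Theorem 2.30]{Lig}.

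For (b) we use two facts about the box of side $m$ with plus boundary conditions, both valid for all $\beta>\beta_c$. The mixing time of the dynamics is at most $m^{C\log m}$ \cite{LMST}. The equilibrium magnetisation at the centre exceeds that of the plus phase by at most $Ce^{-cm}$ (see \cite{CCS,Alex}). By monotonicity, $\bar\sigma$ is dominated by the dynamics in this box, so
\[
\phi(t)\le C\exp\big(-ct\,m^{-C\log m}\big)+Ce^{-cm}.
\]
Taking $m$ of order $(\log t)^2$ shows that $\phi$ decays faster than any power.
\end{proof}

In both cases $(M_a)$ holds for every $a$. Theorems \ref{thm:lln} and \ref{thm:clt} thus give all the claims made about Example \ref{exa:contact}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $\T=\Z$, $\gamma^1=\delta_{e_1}$ and $\gamma^0=\delta_{-e_1}$. Let $\Pi$ be a Poisson process of intervals $[y,y+k]$, with intensity $k^{-3}\,dy\,dk$ on $\R\times[1,\infty)$. Give each interval and each integer an independent fair bit. For every $x$, let $\xi_t(x)$ be the bit of the longest interval containing $t$, or the bit of $t$ itself if there is no such interval.

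The mean number of intervals containing $[0,r]$ is $1/(2r)$. If there are none, the environment at times $\ge r$ agrees with the one computed from the intervals that miss $(-\infty,0]$. The latter is independent of the environment at times $\le0$. So $\alpha(L,r)\le1/r$ and $(M_1)$ holds. By symmetry $v=o$.

Write $s\sim t$ if $s$ and $t$ take their bits from the same source. For $t\ge1$, suppose that exactly one interval of length at least $2t$ meets $[0,t]$, and that it contains $[0,t]$. Then $0\sim t$, so $P(0\sim t)\ge c/t$. Let $V_n$ be the number of pairs $s\sim t$ in $\{1,\dots,n\}^2$. By the ergodic theorem, almost surely
\[
\liminf_{n\to\infty}\frac{V_n}n\ge\sum_{t\ge1}P(0\sim t)=\infty .
\]
Given $\Pi$, the variable $X_n\cdot e_1$ is a weighted sum of independent symmetric signs, with variance $V_n$. The Paley--Zygmund inequality gives $P(|X_n|^2\ge V_n/2)\ge1/12$. Hence $X_n/\sqrt n$ is not tight.
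\end{proof}

\end{document}
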